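\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title[A mean value proof of $C^1$ and $C^2$ estimates]
{A mean value proof of the $C^1$ and $C^2$ estimates for elliptic operators with Dini mean oscillation coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dong and Kim that weak solutions of divergence form elliptic equations are $C^1$ when the $L^1$-mean oscillations of the coefficients and data satisfy the Dini condition.
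The proof differentiates a weighted mean of the gradient with respect to the radius.
It uses no weak type-$(1,1)$ estimate, no $L^p$ space with $p<1$, and no Campanato iteration.
The same computation covers non-divergence form equations, their adjoints, and systems.
\end{abstract}
\maketitle

\section{Introduction and main results}
Let $A=(a^{ij})_{i,j=1}^d$ be a measurable matrix function on $B_4=B(0,4)\subset\bR^d$, and consider the equation
\[
\dv(A(x)Du)=\dv g .
\]
We fix $\lambda,\Lambda>0$ and assume throughout that $A$ takes its values in the compact convex set
\[
\cE=\{M\in\bR^{d\times d}:\ \abs{M}\le\Lambda,\ \ M\xi\cdot\xi\ge\lambda\abs{\xi}^2\ \text{ for all }\xi\in\bR^d\}.
\]
Continuity of $A$ alone does not make $Du$ locally bounded \cite{JMV09}, whereas Dini continuity makes it continuous.
Yanyan Li \cite{Li17} proved $C^1$ regularity under a Dini condition on the $L^2$ averages of $A-A(x)$ over $B(x,r)$, and asked whether $A(x)$ could be replaced by the mean of $A$.
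Dong and Kim \cite{DK17} showed that it can, and that the following $L^1$ condition is enough.

\begin{definition}
For a locally integrable function $f$ on $B_4$ and $0<r<1$, let $\bar f_{B(x,r)}$ be the mean of $f$ over $B(x,r)$, and put
\[
\omega_f(r)=\sup_{x\in B_3}\fint_{B(x,r)}\abs{f-\bar f_{B(x,r)}},
\qquad I_f(r)=\int_0^r\frac{\omega_f(t)}{t}\,dt .
\]
We say that $f$ has \emph{Dini mean oscillation} if $I_f(1)<\infty$.
\end{definition}

Our purpose is to give a simpler proof of their theorem, which reads as follows.

\begin{theorem}[{\cite[Theorem 1.5]{DK17}}]\label{thm-d}
Let $A$ and the vector field $g$ have Dini mean oscillation.
If $u\in W^{1,2}(B_4)$ is a weak solution of $\dv(ADu)=\dv g$ in $B_4$, then $u\in C^1(\overline{B_1})$.
\end{theorem}

The proof also gives the two companion results of \cite{DK17}.
We write $M:N=\sum_{i,j}M^{ij}N^{ij}$ and $\dv^2 g=\sum_{i,j}D_{ij}g^{ij}$.

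\begin{theorem}[{\cite[Theorem 1.6]{DK17}}]\label{thm-nd}
Let $A$ and the function $g$ have Dini mean oscillation.
If $u\in W^{2,2}(B_4)$ satisfies $A:D^2u=g$ a.e.\ in $B_4$, then $u\in C^2(\overline{B_1})$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.10]{DK17}}]\label{thm-adj}
Let $A$ and the matrix function $g$ have Dini mean oscillation.
If $u\in L^2(B_4)$ satisfies $\dv^2(Au)=\dv^2g$ in the sense of distributions in $B_4$, then $u\in C(\overline{B_1})$.
\end{theorem}

The proof in \cite{DK17} compares $u$ on each ball with the solution of a constant coefficient Dirichlet problem.
The error has a source term that is small only in $L^1$.
It is therefore estimated by a weak type-$(1,1)$ inequality, which rests on the Calder\'on--Zygmund decomposition and on boundary estimates, and Campanato's iteration is then run in $L^p$ with $p<1$.
This scheme is also used in later work such as \cite{DEK18, Kim25}.
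The arguments of Li \cite{Li17} and Nguyen \cite{Ng22} avoid weak type estimates, but they need $L^p$ averages of the oscillation with $p>1$.

We do not estimate the oscillation of $Du$ at all.
We follow a single weighted mean $m(x,r)$ of $Du$ over $B(x,r)$, whose weight is the mean value kernel of the operator with coefficients averaged over that ball.
Testing the equation against one explicit smooth function gives
\[
r\abs{\partial_r m(x,r)}\le C\bigl(\omega_A(r)\norm{Du}_{L^\infty(B(x,r))}+\omega_g(r)\bigr).
\]
Because the test function is smooth, the coefficients enter only through their $L^1$-mean oscillation.
The Dini condition then says that the right side can be integrated against $dr/r$.

Several ingredients are borrowed.
Differentiating in the radius is the classical way to prove the mean value property, and kernels of frozen operators go back to Levi's parametrix.
The closest method we know is Trudinger's proof of the Schauder estimates \cite{Tr86}, which studies a mollification of the solution as a function of the point and the radius.
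As in \cite{DK17}, we freeze the coefficients at their averages, absorb $\norm{Du}_{L^\infty}$, and remove an a priori boundedness assumption by approximation; for adjoint equations this last step is written out in \cite{Kim25}.
For adjoint equations, see also \cite{Sj73, Sj75} for earlier continuity results and \cite{Har26} for recent direct proofs of Harnack inequalities.
What we add is the use of a kernel whose shape follows the averaged coefficients from scale to scale.

Apart from the Lax--Milgram lemma, we quote only two textbook facts.
\begin{itemize}
\item[(F1)] A distributional solution of a linear elliptic equation with $C^\infty$ coefficients and $C^\infty$ right side is $C^\infty$ in the interior \cite[Ch.~5, \S11]{Ta11}.
\item[(F2)] For a constant $M\in\cE$ and a ball $B$, the map $v\mapsto M:D^2v$ is an isomorphism from $W^{2,2}(B)\cap W^{1,2}_0(B)$ onto $L^2(B)$, and $\norm{D^2v}_{L^2(B)}\le K\norm{M:D^2v}_{L^2(B)}$ with $K=K(d,\lambda,\Lambda)$ \cite[Ch.~4]{Mc00}. By scaling, $K$ is independent of $B$.
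\end{itemize}
The second is not needed for Theorem~\ref{thm-d}.

Section~\ref{sec2} contains the complete proofs of the three theorems.
The last two sections are supplements that recover the quantitative estimates and the extension to systems stated in \cite{DK17}.
Section~\ref{sec3} bounds the modulus of continuity, and Section~\ref{sec4} treats Legendre--Hadamard systems.

\section{Proof of main theorems}\label{sec2}
Unless stated otherwise, $C$ depends only on $d$, $\lambda$, and $\Lambda$.
For a constant matrix $M$ we write $L_M=M:D^2$, acting on each component.
Fix $\rho\in C_c^\infty(B_1)$ with $\rho\ge0$ and $\int\rho=1$.
We denote by $f_r$ the convolution of $f$ with $\rho^{(r)}=r^{-d}\rho(\cdot/r)$.
Since $\cE$ is closed and convex, $A_r(x)\in\cE$.

\subsection{Preliminary lemmas}
The first lemma is well known; compare \cite[Appendix]{HK20}.

\begin{lemma}\label{lem-moll}
For $x\in B_3$ and $0<r<1$,
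\begin{equation}\label{eq-moll}
\fint_{B(x,r)}\abs{f-f_r(x)}+r\abs{\partial_rf_r(x)}+r\abs{Df_r(x)}
\le C\fint_{B(x,r)}\abs{f-\bar f_{B(x,r)}}\le C\omega_f(r).
\end{equation}
If $f$ has Dini mean oscillation, then, after a change on a null set, $\abs{f-f_r}\le CI_f(r)$ in $B_3$. In particular, $f$ is bounded and uniformly continuous in $B_3$.
\end{lemma}
\begin{proof}
Subtracting a constant from $f$ changes none of the terms in \eqref{eq-moll}, so we may assume $\bar f_{B(x,r)}=0$.
Then \eqref{eq-moll} holds because $\rho^{(r)}$, $r\partial_r\rho^{(r)}$, and $rD\rho^{(r)}$ are supported in $B_r$ and bounded by $Cr^{-d}$.
For the second assertion, integrate the bound for $\partial_rf_r$ and recall that $f_r\to f$ a.e.
\end{proof}

\begin{lemma}\label{lem-ker}
There are functions $\phi_M(z)$ and $\psi_M(z)$, smooth in $(M,z)$ for $M$ near $\cE$ and $z\in\bR^d$, which vanish for $\abs z\ge\frac12$ and satisfy
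\begin{equation}\label{eq-ker}
\int\phi_M\,dz=1,\qquad -\dv(z\phi_M)=L_M\psi_M .
\end{equation}
\end{lemma}
\begin{proof}
Choose $h\in C^\infty(\bR)$ with $h(t)=0$ for $t\ge1/(16\Lambda)$ and $\int_{\bR^d}h'(\abs z^2/2)\,dz=-1$.
With $S=\frac12(M+M^\top)$, set
\[
\psi_M(z)=\frac{h(\frac12S^{-1}z\cdot z)}{\sqrt{\det S}},\qquad
\phi_M(z)=-\frac{h'(\frac12S^{-1}z\cdot z)}{\sqrt{\det S}} .
\]
For $M$ near $\cE$ we have $0<S\le2\Lambda I$, which gives the smoothness and the support condition.
The substitution $z=S^{1/2}y$ gives $\int\phi_M=1$.
Finally, $SD\psi_M=-z\phi_M$, and we take the divergence.
\end{proof}

Since $\cE$ is compact, each derivative of these kernels in $(M,z)$ is bounded uniformly for $M\in\cE$.

\subsection{Proof of Theorem~\ref{thm-d}}
Put $F=Du$.
For any constant matrix $M$ and constant vector $c$, the equation can be written as $L_Mu=\dv((M-A)F+g-c)$. Hence
\begin{equation}\label{eq-frozen}
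L_MF=D\dv\bigl((M-A)F+g-c\bigr)
\end{equation}
in the sense of distributions.

\smallskip\noindent
\emph{Step 1. The derivative of the mean.}
For $x\in B_3$ and $0<r<1$, define
\[
m(x,r)=r^{-d}\int\phi_{A_r(x)}\Bigl(\frac{y-x}{r}\Bigr)F(y)\,dy .
\]
This function is smooth, $\abs{m(x,r)}\le Cr^{-d}\norm{F}_{L^1(B(x,r))}$, and $m(x,r)\to F(x)$ as $r\to0$ at every Lebesgue point of $F$.
Differentiate the kernel in $r$, use \eqref{eq-ker}, and substitute $y=x+rz$.
With $M=A_r(x)$, we get
\begin{equation}\label{eq-id}
r\partial_rm=\int L_M\psi_M(z)\,F(x+rz)\,dz
+\int\bigl(\partial_M\phi_M(z):r\partial_rA_r(x)\bigr)F(x+rz)\,dz .
\end{equation}
Test \eqref{eq-frozen} against $\psi_M((\cdot-x)/r)$, with $c=\bar g_{B(x,r)}$.
This shows that the first integral in \eqref{eq-id} equals
\[
\int D^2\psi_M(z)\,\bigl[(M-A)F+g-c\bigr](x+rz)\,dz .
\]
We now apply \eqref{eq-moll} to $A-M$ in the first integral and to $r\partial_rA_r$ in the second.
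If $F$ is bounded in $B(x,r)$, we obtain
\begin{equation}\label{eq-key}
r\abs{\partial_rm(x,r)}\le C\bigl(\omega_A(r)\norm{F}_{L^\infty(B(x,r))}+\omega_g(r)\bigr).
\end{equation}
Integration in $r$ gives, at every Lebesgue point $x$,
\begin{equation}\label{eq-int}
\abs{F(x)-m(x,r)}\le C\bigl(I_A(r)\norm{F}_{L^\infty(B(x,r))}+I_g(r)\bigr).
\end{equation}

\smallskip\noindent
\emph{Step 2. An a priori bound.}
Let $B=B(x_0,R)\subset B_3$ with $R\le1$, and write $tB=B(x_0,tR)$.
Suppose that $F$ is bounded in $B$.
Put $\delta(x)=R-\abs{x-x_0}$ and $N=\norm{\delta^dF}_{L^\infty(B)}<\infty$.
We use \eqref{eq-int} with $r=\theta\delta(x)$, where $0<\theta\le\frac12$.
Since $\delta\ge\delta(x)/2$ in $B(x,r)$, we have for a.e.\ $x\in B$
\[
\delta(x)^d\abs{F(x)}\le C\bigl(\theta^{-d}\norm{F}_{L^1(B)}+I_A(\theta)N+R^dI_g(1)\bigr).
\]
Fix $\theta$ so that $CI_A(\theta)\le\frac12$, take the supremum in $x$, and absorb $N$. This yields
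\begin{equation}\label{eq-apriori}
\norm{F}_{L^\infty(\frac12B)}\le C_1\Bigl(\fint_B\abs F+I_g(1)\Bigr),\qquad C_1=C_1(d,\lambda,\Lambda,\omega_A).
\end{equation}
Note that we used the equation only in $B$, and $\omega_A$, $\omega_g$ only as upper bounds for the mean oscillations over balls contained in $B$.

\smallskip\noindent
\emph{Step 3. $F$ is bounded.}
Let $x_0\in B_2$, $R=\frac14$, and $0<\ep<R$.
The mollifications $A_\ep$ and $g_\ep$ are averages of translates of $A$ and $g$.
Hence their mean oscillations over any ball $B(x,r)\subset B$ are at most $\omega_A(r)$ and $\omega_g(r)$.
By the Lax--Milgram lemma, there is $w^\ep\in W^{1,2}_0(2B)$ such that
\[
\dv(A_\ep Dw^\ep)=\dv G^\ep,\qquad\text{where }G^\ep=(A-A_\ep)Du+g_\ep-g,
\]
and $\lambda\norm{Dw^\ep}_{L^2(2B)}\le\norm{G^\ep}_{L^2(2B)}$.
The right side tends to $0$ with $\ep$ by Lemma~\ref{lem-moll}.
The function $u^\ep=u+w^\ep$ solves $\dv(A_\ep Du^\ep)=\dv g_\ep$ in $2B$, so it is smooth there by (F1).
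Thus \eqref{eq-apriori} holds for $Du^\ep$, with $C_1$ and $I_g(1)$ independent of $\ep$.
Since $Du^\ep\to F$ in $L^2(B)$, it also holds for $F$.
As $x_0\in B_2$ is arbitrary,
\begin{equation}\label{eq-sup}
\norm{F}_{L^\infty(B_2)}\le C_2\bigl(\norm{F}_{L^1(B_3)}+I_g(1)\bigr),\qquad C_2=C_2(d,\lambda,\Lambda,\omega_A).
\end{equation}

\smallskip\noindent
\emph{Step 4. $F$ is continuous.}
By \eqref{eq-key} and \eqref{eq-sup}, the continuous functions $m(\cdot,r)$ converge uniformly in $B_{3/2}$ as $r\to0$.
Their limit equals $F$ a.e.
Therefore $u\in C^1(B_{3/2})$. \qed

\subsection{Proof of Theorem~\ref{thm-nd}}
Put $F=D^2u$.
For constant $M$ and $c$, the equation gives
\[
L_MF=D^2\bigl((M-A):F+g-c\bigr).
\]
As in \eqref{eq-frozen}, the right side consists of second derivatives of a function bounded by $C(\abs{M-A}\abs F+\abs{g-c})$.
Nothing else about the equation was used in Steps 1, 2, and 4, so only the construction of $u^\ep$ in Step 3 needs a change.

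Let $K$ be as in (F2).
By Lemma~\ref{lem-moll}, we can choose $R\le\frac14$, depending only on $d$, $\lambda$, $\Lambda$, and $\omega_A$, so that $\abs{A-A(x_0)}\le1/(2K)$ in $3B$.
For $\ep<R$ we then have $\abs{A_\ep-A(x_0)}\le1/(2K)$ in $2B$.
By (F2) and a Neumann series, $\cL_\ep=A_\ep:D^2$ maps $W^{2,2}(2B)\cap W^{1,2}_0(2B)$ isomorphically onto $L^2(2B)$, and
\begin{equation}\label{eq-inv}
\norm{D^2\cL_\ep^{-1}f}_{L^2(2B)}\le2K\norm f_{L^2(2B)} .
\end{equation}
Set $u^\ep=u+\cL_\ep^{-1}\bigl((A-A_\ep):D^2u+g_\ep-g\bigr)$.
Then $\cL_\ep u^\ep=g_\ep$, so $u^\ep$ is smooth in $2B$ by (F1).
By \eqref{eq-inv}, $D^2u^\ep\to F$ in $L^2(2B)$, as Step 3 requires. \qed

\subsection{Proof of Theorem~\ref{thm-adj}}
Put $F=u$.
The identity that replaces \eqref{eq-frozen} is
\[
L_MF=\dv^2\bigl((M-A)F+g-c\bigr),
\]
and again only $u^\ep$ has to be constructed.
Take $R$ and $\cL_\ep$ as in the previous proof, and let $G^\ep=(A-A_\ep)u+g_\ep-g$.
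By \eqref{eq-inv} and the Riesz representation theorem, there is $w^\ep\in L^2(2B)$ with
\[
\int_{2B}w^\ep f=\int_{2B}G^\ep:D^2\cL_\ep^{-1}f\quad\text{for all }f\in L^2(2B),
\]
and $\norm{w^\ep}_{L^2(2B)}\le2K\norm{G^\ep}_{L^2(2B)}\to0$.
Taking $f=\cL_\ep v$ with $v\in C_c^\infty(2B)$, we see that $\dv^2(A_\ep w^\ep)=\dv^2G^\ep$.
Hence $u^\ep=u+w^\ep$ solves $\dv^2(A_\ep u^\ep)=\dv^2g_\ep$ in $2B$.
It is smooth by (F1) and converges to $F$ in $L^2(2B)$. \qed

\section{Modulus of continuity estimates}\label{sec3}
One more derivative of the same mean gives a modulus of the form familiar for Dini continuous data; see \cite{Wa06}.

\begin{proposition}\label{prop-mod}
Let $F$ be $Du$, $D^2u$, or $u$ in the setting of Theorem~\ref{thm-d}, \ref{thm-nd}, or \ref{thm-adj}, respectively.
Then \eqref{eq-sup} holds.
Moreover, with $e(t)=\omega_A(t)\norm F_{L^\infty(B_2)}+\omega_g(t)$, we have for $x,y\in B_1$ and $0<s=\abs{x-y}<\frac12$
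\begin{equation}\label{eq-mod}
\abs{F(x)-F(y)}\le C\Bigl(s\norm F_{L^1(B_2)}+\int_0^s\frac{e(t)}t\,dt+s\int_s^1\frac{e(t)}{t^2}\,dt\Bigr).
\end{equation}
\end{proposition}
\begin{proof}
Only \eqref{eq-mod} remains to be proved. For $x\in B_1$ and $0<r\le\frac12$, let
\[
m_k(x,r)=-r^{-d-1}\int(D_k\phi_{A_r(x)})\Bigl(\frac{y-x}r\Bigr)F(y)\,dy .
\]
The difference $D_km-m_k$ is the term in which the derivative falls on $A_r(x)$. By \eqref{eq-moll}, it is bounded by $Ce(r)/r$.
Differentiating the second identity in \eqref{eq-ker} with respect to $z_k$, we find that $-r^2\partial_rm_k$ is the right side of \eqref{eq-id} with $D_k\phi_M$ and $D_k\psi_M$ in place of $\phi_M$ and $\psi_M$.
So $\abs{\partial_rm_k}\le Ce(r)/r^2$, as in Step 1.
Since $\abs{m_k(x,\frac12)}\le C\norm F_{L^1(B_2)}$, it follows that
\[
\abs{Dm(x,r)}\le C\Bigl(\norm F_{L^1(B_2)}+\frac{e(r)}r+\int_r^1\frac{e(t)}{t^2}\,dt\Bigr).
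\]
Together with \eqref{eq-int} at $x$ and at $y$, this gives, for $s/2<r<s$,
\[
\abs{F(x)-F(y)}\le C\int_0^s\frac{e(t)}t\,dt+Cs\Bigl(\norm F_{L^1(B_2)}+\frac{e(r)}r+\int_{s/2}^1\frac{e(t)}{t^2}\,dt\Bigr).
\]
Average over $r\in(s/2,s)$ and use $s\int_{s/2}^se(t)t^{-2}\,dt\le2\int_0^se(t)t^{-1}\,dt$.
\end{proof}

\begin{remark}
The estimates in \cite{DK17} are expressed through $s^\beta$, with $\beta<1$, and $\tilde\omega(t)=\sum_{i\ge1}2^{-i}\omega(\min\{\kappa^{-i}t,1\})$, with $\kappa<\frac12$.
They follow from \eqref{eq-sup} and \eqref{eq-mod}, because
\[
\int_0^1\min\Bigl\{1,\frac st\Bigr\}\frac{\omega(t)}t\,dt
\le\sum_{i\ge1}\kappa^{i-1}\int_0^{\min\{\kappa^{-i}s,1\}}\frac{\omega(t)}t\,dt
\le2\int_0^s\frac{\tilde\omega(t)}t\,dt .
\]
\end{remark}

\section{An extension to systems}\label{sec4}
Now let $u$ take values in $\bR^n$, and let each $a^{ij}$ be a real $n\times n$ matrix.
We redefine $\cE$ as the set of $M=(M^{ij})$ with $\abs M\le\Lambda$ whose symbol $M(\xi)=\sum_{i,j}\xi_i\xi_jM^{ij}$ satisfies the Legendre--Hadamard condition $M(\xi)\eta\cdot\eta\ge\lambda\abs\xi^2\abs\eta^2$.
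Constants may also depend on $n$.
Facts (F1) and (F2) hold for such systems, by the same references.

\begin{theorem}
Theorems \ref{thm-d}, \ref{thm-nd}, \ref{thm-adj} and Proposition~\ref{prop-mod} hold for systems with coefficients in $\cE$.
\end{theorem}
\begin{proof}
We need $n\times n$ matrix kernels, with the smoothness and support stated in Lemma~\ref{lem-ker}, such that
\begin{equation}\label{eq-sys}
\int\phi_M\,dz=I,\qquad-(d+z\cdot D)\phi_M=\sum_{i,j}(D_{ij}\psi_M)M^{ij}.
\end{equation}
Suppose first that $d\ge3$, and let $\Gamma_M$ be the inverse Fourier transform of $-M(\xi)^{-1}$.
It is homogeneous of degree $2-d$ and satisfies $\sum(D_{ij}\Gamma_M)M^{ij}=\delta_0I$.
It is smooth in $(M,z)$ for $z\ne0$, as one sees by splitting the symbol with a cutoff and integrating by parts in the high frequencies.
Take a smooth $\zeta$ that vanishes near $0$ and equals $1$ for $\abs z\ge\frac12$, and set
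\[
\phi_M=\sum_{i,j}D_{ij}(\zeta\Gamma_M)M^{ij},\qquad\psi_M=-(z\cdot D\zeta)\Gamma_M .
\]
Both kernels vanish for $\abs z\ge\frac12$.
The first identity in \eqref{eq-sys} holds because $\delta_0I-\phi_M$ is a sum of derivatives of the compactly supported function $(1-\zeta)\Gamma_M$.
The second follows from $(d+z\cdot D)D_{ij}=D_{ij}(d-2+z\cdot D)$ and $(d-2+z\cdot D)\Gamma_M=0$.
If $d\le2$, add two variables and the operator $\lambda(D_{d+1}^2+D_{d+2}^2)$, construct the kernels in $\bR^{d+2}$, and integrate out the added variables.

With these kernels acting on the $\bR^n$-index of $F$, Steps 1, 2, 4 and Section~\ref{sec3} are unchanged.
In Step 3 for the divergence form system, choose $R$ so that $\abs{A-A(x_0)}\le\lambda/2$ in $3B$.
Plancherel's theorem then gives $\int A_\ep Dv\cdot Dv\ge\frac\lambda2\int\abs{Dv}^2$ for $v\in W^{1,2}_0(2B)$, so the Lax--Milgram lemma applies.
The other two constructions of $u^\ep$ are as before, except that for the system $\sum D_{ij}(a^{ij}u)=\sum D_{ij}g^{ij}$ we take $\cL_\ep=\sum(a^{ij}_\ep)^\top D_{ij}$.
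\end{proof}

\begin{thebibliography}{99}

\bibitem{DEK18}
H. Dong, L. Escauriaza, and S. Kim, \emph{On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators: part II}, Math. Ann. \textbf{370} (2018), 447--489.

\bibitem{DK17}
H. Dong and S. Kim, \emph{On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators}, Comm. Partial Differential Equations \textbf{42} (2017), 417--435; arXiv:1607.04361.

\bibitem{HK20}
S. Hwang and S. Kim, \emph{Green's function for second order elliptic equations in non-divergence form}, Potential Anal. \textbf{52} (2020), 27--39.

\bibitem{JMV09}
T. Jin, V. Maz'ya, and J. Van Schaftingen, \emph{Pathological solutions to elliptic problems in divergence form with continuous coefficients}, C. R. Math. Acad. Sci. Paris \textbf{347} (2009), 773--778.

\bibitem{Kim25}
S. Kim, \emph{Recent progress on second-order elliptic and parabolic equations in double divergence form}, arXiv:2504.04892.

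\bibitem{Li17}
Y. Y. Li, \emph{On the $C^1$ regularity of solutions to divergence form elliptic systems with Dini-continuous coefficients}, Chinese Ann. Math. Ser. B \textbf{38} (2017), 489--496.

\bibitem{Mc00}
W. McLean, \emph{Strongly elliptic systems and boundary integral equations}, Cambridge University Press, 2000.

\bibitem{Ng22}
L. Nguyen, \emph{Mean oscillation gradient estimates for elliptic systems in divergence form with VMO coefficients}, arXiv:2204.12958.

\bibitem{Sj73}
P. Sj\"ogren, \emph{On the adjoint of an elliptic linear differential operator and its potential theory}, Ark. Mat. \textbf{11} (1973), 153--165.

\bibitem{Sj75}
P. Sj\"ogren, \emph{Harmonic spaces associated with adjoints of linear elliptic operators}, Ann. Inst. Fourier \textbf{25} (1975), no.~3--4, 509--518.

\bibitem{Ta11}
M. E. Taylor, \emph{Partial differential equations I. Basic theory}, 2nd ed., Springer, 2011.

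\bibitem{Tr86}
N. S. Trudinger, \emph{A new approach to the Schauder estimates for linear elliptic equations}, Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{14} (1986), 52--59.

\bibitem{Wa06}
X.-J. Wang, \emph{Schauder estimates for elliptic and parabolic equations}, Chinese Ann. Math. Ser. B \textbf{27} (2006), 637--642.

\bibitem{Har26}
\emph{Direct proofs of Harnack inequalities for elliptic and parabolic equations in double divergence form}, preprint, arXiv:2612.16117.

\end{thebibliography}
\end{document}
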